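\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{theoremA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dens}{dens}

\begin{document}

\title[The uniform Mazur intersection property]{Non-reflexive spaces with the uniform Mazur intersection property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the uniform Mazur intersection property implies neither superreflexivity nor reflexivity, answering a question that goes back to Whitfield and Zizler. In fact, the norm of every space with separable dual, and of every reflexive space, can be approximated by norms with this property. Hence a separable Banach space admits such a norm exactly when its dual is separable. Moreover, every Banach space is isometric to a $1$-complemented subspace of a space with the uniform Mazur intersection property.
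\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Main result and background}

The subject of this note is the separation of points from convex sets by balls. A Banach space $X$ has the \emph{Mazur intersection property} (MIP) if each bounded closed convex subset of $X$ is an intersection of closed balls. It has the \emph{uniform Mazur intersection property} (UMIP) if for every $\varepsilon>0$ there is $K>0$ such that, whenever a non-empty closed convex set $C$ and a point $x$ satisfy $\diam C\leq 1/\varepsilon$ and $\dist(x,C)\geq\varepsilon$, there is a closed ball $B\supset C$ of radius at most $K$ with $\dist(x,B)\geq\varepsilon/2$.

We prove the following.

\begin{theoremA}
The space $c_0$ has an equivalent norm with the UMIP. More generally:
\begin{enumerate}
\item Every infinite-dimensional weakly compactly generated Asplund space is $(1+\varepsilon)$-isomorphic to a space with the UMIP, for each $\varepsilon>0$. This covers spaces with separable dual and reflexive spaces.
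\item A separable Banach space has an equivalent norm with the UMIP if and only if its dual is separable.
\item Every Banach space is isometric to a $1$-complemented subspace of a space with the UMIP.
\end{enumerate}
\end{theoremA}

Intersection properties of balls have been tied to smoothness since the work of Mazur \cite{Maz33} and Phelps \cite{Phe60}. Giles, Gregory and Sims \cite{GGS78} proved that $X$ has the MIP if and only if the weak$^*$ denting points of the dual ball are dense in the dual sphere. Their characterizations show that Fr\'echet differentiable norms have the MIP, and that a separable space with the MIP has separable dual. For separable spaces, then, the MIP and Fr\'echet smoothness are the same up to renorming.

Whitfield and Zizler introduced the UMIP in \cite{WZ87} and gave a dual characterization of it. Uniformly smooth spaces have the UMIP, so by Enflo's theorem every superreflexive space can be renormed to have it. The converse question, \emph{whether a space with the UMIP must be superreflexive}, goes back to their work. Bandyopadhyay, Ganesh and Gothwal \cite{BGG21} later characterized the UMIP by weak$^*$ slices. In a preprint on moduli of weak$^*$ semidenting points, Gothwal showed that a slightly stronger property already makes the dual uniformly convex, which pointed to a positive answer. We are not aware of an earlier solution, or of an earlier non-reflexive space with the UMIP.

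Theorem A answers the question in the negative. Part (2) identifies the correct isomorphic class in the separable case. Part (3) shows that the UMIP implies no non-trivial property which passes to subspaces or to quotients.

The closest earlier renorming results are those of Jim\'enez Sevilla and Moreno \cite{JM97}. They constructed a norm with the MIP on every space with a biorthogonal system whose functionals span a dense subspace of the dual, and they embedded every Banach space into a space with the MIP. Our Theorem \ref{main} upgrades both conclusions to the UMIP. It also shows that the norms in question are residual, as Georgiev \cite{Geo91} had shown for the MIP. The words ``weakly compactly generated'' cannot simply be deleted from (1), since under the continuum hypothesis there is an Asplund space with no equivalent MIP norm \cite{JM97}. We do not decide whether every non-separable space with the MIP can be renormed to have the UMIP.

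\subsection{Outline}

This subsection is informal, and the proofs do not depend on it.

Our starting point is an idea that Medina and Quilis \cite{MQ24} used to destroy the uniform continuity of nearest point maps. They need one local feature in the unit sphere for each direction in a dense sequence and each scale. They give each of these tasks its own member of a null, almost biorthogonal system, which we will call a \emph{marker}. The markers keep the features apart, so that all of them survive when the corresponding convex bodies are intersected.

We follow the same plan with a different feature. Fix a scale $\rho>0$ and a dense family $(f_\alpha)$ in the dual sphere. For each $\alpha$ we want a flat face in the unit sphere whose supporting functional $u_\alpha$ is within a multiple of $\rho$ of $f_\alpha$. The size of the face must not depend on $\alpha$. Faces of uniform size also occur in Partington's renorming with property $\beta$ \cite{Par82}. Here the supporting functionals must, in addition, form a fine net in the dual sphere.

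This causes a difficulty which is absent from \cite{MQ24}. There the marker is the dominant part of each critical point, whereas here it can only be a small perturbation of $f_\alpha$. By density, some other $f_\beta$ is large on the marker of $f_\alpha$, and drowns it out.

Section \ref{blueprint} overcomes this by putting an address in front of each marker. Given a weakly null sequence $(e_n)$ and a functional $f$, we record the last place where $|f(e_n)|$ is almost maximal, then the last place where it is almost maximal on the remaining tail, and so on. After a number of steps depending only on $\rho$ the tail is negligible, and the final entry of the address may be any large integer $n$. Thanks to a partial unconditionality theorem of Odell, a small perturbation of $f$ prefers this address to all others by a fixed amount. Each integer $n$ has its own supply of markers, and for large $n$ the perturbed functional is small on that whole supply. A marker taken from there cannot be drowned out. Addresses are weighted geometrically, in the manner of Day's norm on $c_0$ (see \cite{DGZ93}).

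In Section \ref{proof} we intersect the slabs $\{|u_\alpha|\leq1\}$, which solves the problem at the scale $\rho$. The solution is stable under small changes of the norm, so Baire's theorem takes care of all scales at once.

\subsection{Notation and preliminaries}

All spaces are real. We write $B_X$ and $S_X$ for the unit ball and sphere of $(X,\|\cdot\|)$, and $\dens X$ for its density character. A norm and its dual norm are denoted by the same symbol. A family $(v_\gamma)_{\gamma\in\Gamma}$ in $X$ is \emph{weakly null} if $\{\gamma\colon|f(v_\gamma)|>t\}$ is finite for all $f\in X^*$ and $t>0$. Its \emph{size} is the cardinality of $\Gamma$.

Let $\varepsilon>0$ and $0<\delta<1$. We say that the norm of $X$ \emph{satisfies $S(\varepsilon,\delta)$} if for every $f\in S_{X^*}$ there is $x\in S_X$ such that
\[
g\in B_{X^*},\quad g(x)>1-\delta\qquad\Longrightarrow\qquad\|g-f\|\leq\varepsilon.
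\]
The next lemma is one half of the characterization in \cite{BGG21}. We include its short proof.

\begin{lemma}\label{criterion}
Suppose that for every $\varepsilon>0$ the norm of $X$ satisfies $S(\varepsilon,\delta)$ for some $\delta$. Then $X$ has the UMIP.
\end{lemma}
\begin{proof}
After a translation, we consider a closed convex set $C$ with $\diam C\leq1/\varepsilon$ and $\dist(0,C)\geq\varepsilon$. If $\dist(0,C)\geq\varepsilon+1/\varepsilon$, any ball of radius $1/\varepsilon$ centred in $C$ will do. Otherwise $C\subset MB_X$, where $M=\varepsilon+2/\varepsilon$. Choose $f\in S_{X^*}$ with $f\geq\varepsilon$ on $C$. Take $\delta$ such that $S(\frac{\varepsilon}{2M},\delta)$ holds, let $x$ correspond to $f$, and put $\lambda=(M+\varepsilon)/\delta$.

Let $c\in C$ and $g\in B_{X^*}$. If $g(x)>1-\delta$, then $g(c)\geq\varepsilon/2$, so $g(\lambda x-c)\leq\lambda-\varepsilon/2$. If $g(x)\leq1-\delta$, then $g(\lambda x-c)\leq\lambda-\lambda\delta+M=\lambda-\varepsilon$. Thus $C$ lies in the ball with centre $\lambda x$ and radius $\lambda-\varepsilon/2$. This ball is at distance $\varepsilon/2$ from $0$, and $\lambda$ depends only on $\varepsilon$.
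\end{proof}

The construction uses two known results. The first is Odell's theorem on Schreier unconditionality \cite{Ode93}: every normalized weakly null sequence has a subsequence $(e_n)_{n\geq1}$ such that
\begin{equation}\label{odell}
\Big\|\sum_{n\in F}s_ne_n\Big\|\leq3\Big\|\sum_ns_ne_n\Big\|\qquad\text{whenever }|F|\leq\min F,
\end{equation}
for all finitely supported scalar sequences $(s_n)$.

The second is needed only for non-separable spaces. It is a case of Hajnal's free set theorem \cite{Haj61}: if $\Gamma$ is uncountable and $F(\gamma)\subset\Gamma$ is finite for each $\gamma\in\Gamma$, then there is $\Gamma'\subset\Gamma$ with $|\Gamma'|=|\Gamma|$ such that $\gamma'\notin F(\gamma)$ for all distinct $\gamma,\gamma'\in\Gamma'$.

\section{Blueprint seminorm}\label{blueprint}

Throughout this section $(X,\|\cdot\|)$ is an infinite-dimensional Banach space, $\kappa=\dens X^*$, and $Y$ is a closed subspace of $X$, possibly $X$ itself, such that
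\begin{equation}\label{hyp}
Y\text{ contains a normalized weakly null family of size }\kappa.
\end{equation}
From this family we extract a normalized weakly null sequence $(e_n)$ satisfying \eqref{odell}. Applying \eqref{odell} to singletons and using the Hahn--Banach theorem, we obtain functionals $e_n^*\in X^*$ biorthogonal to $(e_n)$, with $\|e_n^*\|\leq3$.

Fix $0<\rho\leq1/10$ and put $h=\rho/18$. Choose an integer $L\geq2$ with $L(1-h)^{L-1}\leq h$, and set
\[
\nu=(1-h)^{L-1},\qquad d=\frac{h\nu}{L},\qquad\theta=\frac d8,\qquad\mu=\frac{\theta^Ld}{2}.
\]
The set of addresses is
\[
W=\Big\{\sum_{j=1}^L\theta^j\sigma_je_{n_j}\colon L\leq n_1<\dots<n_L,\ \sigma_j=\pm1\Big\}.
\]
It is a symmetric subset of $\frac12B_Y$. Each $w\in W$ has exactly one such representation, and we write $n(w)=n_L$ for its last index.

Given $A\subset X$, $a\in A$ and $\eta>0$, we say that $g\in X^*$ \emph{selects $a$ from $A$ with gap $\eta$} if
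\[
g(a')\leq g(a)-\eta\qquad\text{for all }a'\in A\setminus\{a\}.
\]
The following lemma is the core of the construction. Its point is that $\mu$ does not depend on $f$.

\begin{lemma}\label{address}
For every $f\in B_{X^*}$ there is $f'\in X^*$ with the following property. For each sufficiently large $n$ there is $t_n\in[-1,1]$ such that $g_n=f'+t_ne_n^*$ satisfies $\|g_n-f\|\leq\rho$ and selects from $W$, with gap $\mu$, an element $w$ with $n(w)=n$.
\end{lemma}
\begin{proof}
Put $\xi_k=f(e_k)$, so that $|\xi_k|\leq1$ and $\xi_k\to0$. Starting from $n_0=L-1$, we define $n_1<\dots<n_L$. At step $j$, let
\[
m_j=\sup\{|\xi_k|\colon k>n_{j-1}\}.
\]
If $m_j>\nu$, we call the step \emph{forced}, and we let $n_j$ be the largest $k>n_{j-1}$ with $|\xi_k|\geq(1-h)m_j$. If $m_j\leq\nu$, we call the step \emph{free}, and for $j<L$ we put $n_j=n_{j-1}+1$.

The numbers $m_j$ are non-increasing, $m_1\leq1$, and a forced step gives $m_{j+1}\leq(1-h)m_j$. Hence $m_L\leq\nu$, so the last step is free. We take $n_L=n$, where $n>n_{L-1}$ is arbitrary.

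For $1\leq j\leq L$, choose $\sigma_j=\pm1$ with $\sigma_j\xi_{n_j}=|\xi_{n_j}|$, and put
\[
b_j=\max\{m_j,\nu\}+(L+1-j)d,\qquad c_j=b_j-|\xi_{n_j}|>0.
\]
Since $Ld=h\nu$, we have
\begin{equation}\label{bumps}
\begin{aligned}
c_j&\leq hm_j+h\nu\leq4h|\xi_{n_j}|&&\text{if step $j$ is forced},\\
c_j&\leq2\nu&&\text{if step $j$ is free}.
\end{aligned}
\end{equation}

We now raise the $n_j$-th coordinate of $f$ to modulus $b_j$. On the linear span of $(e_k)$, consider the functional
\[
\sum_{j\text{ forced}}\sigma_jc_je_{n_j}^*=4h\sum_{j\text{ forced}}\lambda_j\xi_{n_j}e_{n_j}^*,\qquad\lambda_j=\frac{c_j}{4h|\xi_{n_j}|}\in[0,1].
\]
The last sum is a convex combination of functionals $f\circ P_F$, where $P_F$ is the coordinate projection onto a set $F\subset\{n_1,\dots,n_{L-1}\}$. Every non-empty such set has $|F|\leq L\leq\min F$. By \eqref{odell} and the Hahn--Banach theorem, the displayed functional has an extension $r\in X^*$ with $\|r\|\leq12h$. Define
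\[
f'=f+r+\sum_{j<L,\ j\text{ free}}\sigma_jc_je^*_{n_j},\qquad t_n=\sigma_Lc_L.
\]
Then $f'$ does not depend on $n$. By \eqref{bumps}, $|t_n|\leq1$, and $g_n=f'+t_ne_n^*$ satisfies
\[
\|g_n-f\|\leq12h+6\nu L\leq18h=\rho.
\]

By construction $g_n(e_{n_j})=\sigma_jb_j$ for $1\leq j\leq L$, and $g_n(e_k)=\xi_k$ for all other $k$. It follows that, for each $j$,
\begin{equation}\label{letter}
\sigma g_n(e_k)\leq b_j-d\qquad\text{if }k>n_{j-1},\ \sigma=\pm1,\ (k,\sigma)\neq(n_j,\sigma_j).
\end{equation}
Indeed, the left side is negative if $k=n_j$. It is at most $b_i\leq b_j-d$ if $k=n_i$ with $i>j$. In the remaining cases it is at most $m_j\leq b_j-d$.

Let $w=\sum_j\theta^j\sigma_je_{n_j}$, and let $w'=\sum_j\theta^j\sigma'_je_{n'_j}$ be another element of $W$. Let $j$ be the first index with $(n'_j,\sigma'_j)\neq(n_j,\sigma_j)$. Then $n'_j>n_{j-1}$, so \eqref{letter} applies. Since all $b_i$ are positive and $\|g_n\|\leq2$, we get
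\[
g_n(w)-g_n(w')\geq\theta^jd-2\sum_{i>j}\theta^i\geq\theta^j(d-4\theta)\geq\mu.\qedhere
\]
\end{proof}

Next we attach the markers. The last index of an address tells us which supply of markers to use.

\begin{theorem}\label{markers}
There are a symmetric set $A\subset B_Y$ and $0<\eta<1$ with the following property. For every $f\in B_{X^*}$ there are $\kappa$ distinct elements of $A$, each of which is selected from $A$ with gap $\eta$ by some $g\in X^*$ with $\|g-f\|\leq2\rho$.
\end{theorem}
\begin{proof}
There are a normalized weakly null family $(v_\gamma)_{\gamma\in\Gamma}$ in $Y$ of size $\kappa$ and functionals $v_\gamma^*\in3B_{X^*}$ such that
\[
v_\gamma^*(v_\gamma)=1,\qquad|v_\gamma^*(v_{\gamma'})|\leq\tfrac12\quad(\gamma\neq\gamma').
\]
If $\kappa$ is countable, the system $(e_n,e_n^*)$ serves. Otherwise, take the family in \eqref{hyp} with norming functionals $v_\gamma^*$, and apply Hajnal's theorem to the finite sets $F(\gamma)=\{\gamma'\neq\gamma\colon|v_\gamma^*(v_{\gamma'})|>1/2\}$.

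Choose pairwise disjoint sets $\Gamma_n\subset\Gamma$, $n\in\mathbb N$, each of cardinality $\kappa$. After deleting finitely many elements from each of them, we may assume that $|e_n^*(v_\gamma)|\leq1/n$ for $\gamma\in\Gamma_n$. Put
\[
A=\Big\{w+\sigma\frac{\mu}{16}v_\gamma\colon w\in W,\ \sigma=\pm1,\ \gamma\in\Gamma_{n(w)}\Big\},\qquad c=\frac\mu{12},\qquad\eta=\frac{\mu c}{64}.
\]
Then $A$ is a symmetric subset of $B_Y$.

Given $f\in B_{X^*}$, take $f'$ and $g_n$ from Lemma \ref{address}. As $(v_\gamma)$ is weakly null and the sets $\Gamma_n$ are disjoint, $\sup_{\gamma\in\Gamma_n}|f'(v_\gamma)|\to0$. We may therefore fix $n$ so large that
\begin{equation}\label{small}
|g_n(v_\gamma)|\leq c/8\qquad\text{for all }\gamma\in\Gamma_n.
\end{equation}
Let $w$ be the address selected by $g_n$, so that $n(w)=n$. For $\gamma\in\Gamma_n$, put
\[
a=w+\frac\mu{16}v_\gamma\in A,\qquad g=g_n+cv_\gamma^*.
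\]
Different $\gamma$ give different $a$. Also $\|g-g_n\|\leq\mu/4\leq\rho$, whence $\|g-f\|\leq2\rho$ and $\|g\|\leq2$. It remains to check that $g$ selects $a$ with gap $\eta$.

Let $a'=w'+\sigma\frac\mu{16}v_{\gamma'}\in A$ be different from $a$. If $w'\neq w$, then
\[
g(a)-g(a')\geq\mu-\frac\mu4\|w-w'\|-\frac{\mu}{8}\|g\|\geq\frac\mu2\geq\eta.
\]
If $w'=w$, then $\gamma'\in\Gamma_n$ and $(\gamma',\sigma)\neq(\gamma,1)$. By \eqref{small}, we have $g(v_\gamma)\geq7c/8$ and $\sigma g(v_{\gamma'})\leq5c/8$. Hence $g(a)-g(a')\geq\frac\mu{16}\cdot\frac c4=\eta$.
\end{proof}

The \emph{blueprint seminorm} at the scale $\rho$ is defined on $X^*$ by
\[
\varphi(g)=\sup_{a\in A}g(a).
\]
It satisfies $\varphi\leq\|\cdot\|$. If $g$ selects $a$ from $A$, then $\varphi(g)=g(a)$.

\section{Proof of main theorem}\label{proof}

We first turn the blueprint seminorm into a norm on $X$ which works at one scale.

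\begin{lemma}\label{onescale}
Assume \eqref{hyp}, and let $0<\rho\leq1/10$. There is a norm $|\cdot|$ on $X$ which satisfies $S(24\rho,\delta)$ for some $\delta$, and such that
\begin{equation}\label{equiv}
\max\{(1-5\rho)\|x\|,\dist(x,Y)\}\leq|x|\leq\|x\|\qquad\text{for all }x\in X.
\end{equation}
\end{lemma}
\begin{proof}
In this proof, $\dist$, $S_X$, $S_{X^*}$ and $B_{X^*}$ refer to $\|\cdot\|$. Take $A$, $\eta$ and $\varphi$ from Section \ref{blueprint}, and let $(f_\alpha)_{\alpha<\kappa}$ be dense in $S_{X^*}$. For each $\alpha<\kappa$, fewer than $\kappa$ choices precede the $\alpha$-th one. So Theorem \ref{markers} allows us to choose recursively
\[
a_\alpha\in A\setminus\{\pm a_\beta\colon\beta<\alpha\}
\]
and $g_\alpha\in X^*$ such that $\|g_\alpha-f_\alpha\|\leq2\rho$ and $g_\alpha$ selects $a_\alpha$ with gap $\eta$.

Put $N(g)=(\|g\|^2+\rho\varphi(g)^2)^{1/2}$ and $u_\alpha=g_\alpha/N(g_\alpha)$. Since $\|g\|\leq N(g)\leq(1+\rho/2)\|g\|$, we have $|N(g_\alpha)-1|\leq3\rho$. Therefore
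\begin{equation}\label{net}
\|u_\alpha\|\leq N(u_\alpha)=1,\qquad\|u_\alpha-f_\alpha\|\leq5\rho.
\end{equation}
Moreover, $u_\alpha$ selects $a_\alpha$ with gap $\eta/2$, and so
\begin{equation}\label{gap}
u_\alpha(a_\alpha)=\varphi(u_\alpha),\qquad|u_\beta(a_\alpha)|\leq\varphi(u_\beta)-\frac\eta2\quad(\beta\neq\alpha).
\end{equation}
In particular, $\varphi(u_\alpha)\geq\eta/2$ for all $\alpha$. The new norm is
\[
|x|=\max\Big\{\sup_{\alpha<\kappa}|u_\alpha(x)|,\ \dist(x,Y)\Big\}.
\]
Inequality \eqref{equiv} follows from \eqref{net} and the density of $(f_\alpha)$. By the bipolar theorem, the dual ball of $|\cdot|$ is the weak$^*$ closed convex hull of
\[
G=\{\pm u_\alpha\colon\alpha<\kappa\}\cup(B_{X^*}\cap Y^\perp).
\]

We show that the functionals $u_\alpha$ are vertices of this ball, uniformly in $\alpha$. Let $\tau=\rho\eta^2/8$. Choose $z_\alpha\in S_X$ with $u_\alpha(z_\alpha)\geq\|u_\alpha\|-\tau/2$, and put
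\[
y_\alpha=\|u_\alpha\|z_\alpha+\rho\varphi(u_\alpha)a_\alpha.
\]
Since $N(u_\alpha)=1$, we have $1-\tau/2\leq u_\alpha(y_\alpha)\leq1$. For $\beta\neq\alpha$, \eqref{gap} and the Cauchy--Schwarz inequality give
\[
|u_\beta(y_\alpha)|\leq\|u_\alpha\|\|u_\beta\|+\rho\varphi(u_\alpha)\varphi(u_\beta)-\rho\varphi(u_\alpha)\frac\eta2\leq1-2\tau.
\]
For $g\in B_{X^*}\cap Y^\perp$ we have $g(a_\alpha)=0$, and hence
\[
g(y_\alpha)\leq\|u_\alpha\|=\big(1-\rho\varphi(u_\alpha)^2\big)^{1/2}\leq(1-2\tau)^{1/2}\leq1-\tau.
\]
Finally, $-u_\alpha(y_\alpha)<0$. Thus $G\setminus\{u_\alpha\}$ is contained in the weak$^*$ compact convex set
\[
D_\alpha=\{k\in B_{X^*}\colon k(y_\alpha)\leq1-\tau\}.
\]

The convex hull of $\{u_\alpha\}\cup D_\alpha$ is weak$^*$ compact and contains $G$. So every $g\in X^*$ with $|g|\leq1$ can be written as $g=(1-t)u_\alpha+tk$, with $t\in[0,1]$ and $k\in D_\alpha$. Then
\[
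g(y_\alpha)\leq u_\alpha(y_\alpha)-\frac{t\tau}{2},\qquad\|g-u_\alpha\|\leq2t.
\]
In particular $|y_\alpha|=u_\alpha(y_\alpha)\leq1$, and the vector $x_\alpha=y_\alpha/|y_\alpha|$ satisfies $g(x_\alpha)\leq1-t\tau/2$. With $\delta=\rho\tau/4$, we conclude that
\begin{equation}\label{slice}
|g|\leq1,\quad g(x_\alpha)>1-\delta\qquad\Longrightarrow\qquad\|g-u_\alpha\|\leq\rho.
\end{equation}

Now let $f\in X^*$ with $|f|=1$. By \eqref{equiv}, $1-5\rho\leq\|f\|\leq1$. Hence there is $\alpha$ with $\|f-f_\alpha\|\leq6\rho$, and then $\|f-u_\alpha\|\leq11\rho$. Every $g$ as in \eqref{slice} satisfies
\[
|g-f|\leq\frac{\|g-f\|}{1-5\rho}\leq\frac{12\rho}{1-5\rho}\leq24\rho.
\]
As $\delta$ does not depend on $\alpha$, the norm $|\cdot|$ satisfies $S(24\rho,\delta)$.
\end{proof}

It remains to combine the scales. Let $\mathcal N$ be the set of equivalent norms on $X$, with the complete metric
\[
\Delta(p,q)=\sup_{x\neq0}\Big|\log\frac{p(x)}{q(x)}\Big|.
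\]
We also consider its non-empty closed subset
\[
\mathcal N_Y=\{p\in\mathcal N\colon\dist_{\|\cdot\|}(x,Y)\leq p(x)\leq\|x\|\text{ for all }x\in X\}.
\]

\begin{theorem}\label{main}
Let $X$ be an infinite-dimensional Banach space, and let $Y$ be a closed subspace containing a normalized weakly null family of size $\dens X^*$. Then the norms with the UMIP are residual both in $\mathcal N$ and in $\mathcal N_Y$.
\end{theorem}
\begin{proof}
For $\varepsilon>0$, let $\mathcal O_\varepsilon$ be the set of norms in $\mathcal N$ which satisfy $S(\varepsilon',\delta)$ for some $\varepsilon'<\varepsilon$ and some $\delta$.

We first check that $\mathcal O_\varepsilon$ is open. Let $p$ satisfy $S(\varepsilon',\delta)$ with $\varepsilon'<\varepsilon$. Choose $\lambda>1$ such that
\[
\lambda^{-2}(1-\delta/2)\geq1-\delta,\qquad\varepsilon'':=\lambda\varepsilon'+2(\lambda-1)<\varepsilon.
\]
Suppose that $\lambda^{-1}p\leq q\leq\lambda p$. The same inequalities then hold for the dual norms. Given $f\in X^*$ with $q(f)=1$, let $x$ be the vector that $S(\varepsilon',\delta)$ assigns to $f/p(f)$. If $q(g)\leq1$ and $g(x/q(x))>1-\delta/2$, then $p(g/\lambda)\leq1$ and $(g/\lambda)(x)>1-\delta$. Consequently,
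\[
q(g-f)\leq q\Big(g-\frac g\lambda\Big)+\lambda\,p\Big(\frac g\lambda-\frac f{p(f)}\Big)+q\Big(\frac f{p(f)}-f\Big)\leq\varepsilon''.
\]
So $q$ satisfies $S(\varepsilon'',\delta/2)$, and $q\in\mathcal O_\varepsilon$.

We turn to density. Let $p\in\mathcal N$. After normalizing the family again, we see that $(X,p)$ satisfies \eqref{hyp}. Lemma \ref{onescale}, applied to $(X,p)$ with small $\rho$, produces norms in $\mathcal O_\varepsilon$ arbitrarily close to $p$. If $p\in\mathcal N_Y$, then $\dist_p(\cdot,Y)=\dist_{\|\cdot\|}(\cdot,Y)$, so by \eqref{equiv} these norms belong to $\mathcal N_Y$ too.

By Baire's theorem, $\bigcap_m\mathcal O_{1/m}$ is a dense $G_\delta$ subset of $\mathcal N$, and it meets $\mathcal N_Y$ in a dense $G_\delta$ subset of $\mathcal N_Y$. All its members have the UMIP by Lemma \ref{criterion}.
\end{proof}

Theorem A now follows by choosing suitable weakly null families.

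\begin{corollary}[Theorem A]
Every infinite-dimensional weakly compactly generated Asplund space is $(1+\varepsilon)$-isomorphic to a space with the UMIP, for each $\varepsilon>0$. A separable Banach space has an equivalent norm with the UMIP if and only if its dual is separable. Every Banach space is isometric to a $1$-complemented subspace of a space with the UMIP.
\end{corollary}
\begin{proof}
A weakly compactly generated Asplund space $X$ has a shrinking Markushevich basis \cite[Chapter 6]{HMVZ08}. In particular, it has a biorthogonal system $(x_\gamma,x_\gamma^*)_{\gamma\in\Gamma}$ with $\|x_\gamma\|=1$ whose functionals span a norm dense subspace of $X^*$. If $X$ is infinite-dimensional, this forces $|\Gamma|\geq\dens X^*$. Each functional in that span vanishes on all but finitely many $x_\gamma$, so $(x_\gamma)$ is weakly null. Theorem \ref{main} with $Y=X$ gives the first assertion.

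The first assertion applies to infinite-dimensional spaces with separable dual, such as $c_0$, and in finite dimensions a Euclidean norm has the UMIP. Conversely, the UMIP implies the MIP, and a separable space with the MIP has separable dual \cite{GGS78}. This proves the second assertion.

Finally, let $Z$ be any Banach space. Take an infinite set $\Gamma$ with $|\Gamma|\geq\dens Z^*$, and put $Y=\ell_2(\Gamma)$ and $X=Z\oplus_2Y$. The unit vector basis of $Y$ is a weakly null family of size $|\Gamma|=\dens X^*$. By Theorem \ref{main}, some $p\in\mathcal N_Y$ has the UMIP. For $z\in Z$ and $y\in Y$, the definition of $\mathcal N_Y$ gives
\[
p(z)\leq\|z\|=\dist_{\|\cdot\|}(z+y,Y)\leq p(z+y).
\]
Hence $p$ agrees with the original norm on $Z$, and the projection $z+y\mapsto z$ is contractive for $p$.
\end{proof}

\begin{remark}
Residuality lets us add other generic properties. If $X^*$ is separable, the locally uniformly convex norms with locally uniformly convex dual are residual in $\mathcal N$ (see \cite{FZZ82} and \cite[Section II.4]{DGZ93}). So the norm in Theorem A(2) can also be taken locally uniformly convex and Fr\'echet differentiable.

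If $X$ is reflexive, duality is a surjective isometry between the spaces of equivalent norms on $X$ and on $X^*$. Hence every reflexive space can be renormed so that both it and its dual have the UMIP. Even this two-sided condition therefore fails to imply superreflexivity.
\end{remark}

\end{document}
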